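\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
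\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{The images of maps of Tor and derived splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a regular domain of any characteristic and let $S=A/P$ be a domain. We determine the union of the images of $\Tor_i^A(M,R)\to\Tor_i^A(M,S)$, $i\geq 1$, as $R$ runs over the module-finite torsion-free extensions of $A$ that map to $S$: it is the set of classes that die on a proper surjective cover of $\Spec S$. We deduce that a local ring $S=A/P$ is a derived splinter if and only if $P$ splits from every prime lying over it in such an extension, for one arbitrary presentation. We also show that the vanishing conditions for maps of Tor characterize derived splinters among all Noetherian local domains of positive residue characteristic, and among all excellent local domains. This strengthens a theorem of Ma and answers a question of Datta and Tucker. In characteristic $0$, a single finite extension of $A$ computes the Grauert--Riemenschneider module of $S$.
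\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a regular domain containing a field, let $R$ be a module-finite torsion-free extension of $A$, and let $R\to S$ be a map to a regular ring. Hochster and Huneke \cite[Theorem 4.1]{HH95} showed that $\Tor_i^A(M,R)\to\Tor_i^A(M,S)$ is then zero for all $M$ and all $i\geq1$. A local domain $S$ that can serve as the target in this statement is said to \emph{satisfy the vanishing conditions for maps of Tor} (Definition \ref{def:VCT}). Ma identified these rings in the geometric case:

\begin{theorem}[{\cite[Theorem 5.5]{Ma18}}]\label{thm:Ma}
A local domain $S$ essentially of finite type over a field satisfies the vanishing conditions for maps of Tor if and only if it is a derived splinter. This happens if and only if $P\to Q$ splits over $A$ for all presentations $S=A/P$ with $A$ regular local, all module-finite torsion-free extensions $A\to B$, and all primes $Q$ of $B$ over $P$.
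\end{theorem}

Parts of this theorem have since been extended. Heitmann and Ma \cite{HM18} proved the vanishing for regular $S$ in mixed characteristic; see also \cite{And20}. Murayama \cite{Mur24} extended Theorem \ref{thm:Ma} to complete local domains containing $\QQ$. Datta and Tucker \cite[Corollary 3.2.6]{DT} proved the vanishing for splinters of characteristic $p$ that are G-rings. They left open the converse for rings that are not homomorphic images of regular rings \cite[Remark 3.2.7]{DT}. In mixed characteristic, Bhatt \cite{Bha20} proved that absolute integral closures are Cohen--Macaulay modulo $p$ and that splinters are derived splinters. For excellent quotients of regular rings in mixed characteristic, the analogue of Theorem \ref{thm:Ma} can be assembled from \cite{Ma18} and \cite{Bha20}, and we do not claim that case as new.

In this paper we compute the images of the maps of Tor, whether or not they vanish.

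\begin{theorem}[=Theorem \ref{thm:image}]\label{thm:introimage}
Let $A$ be any regular domain, let $P$ be a prime of $A$, and put $S=A/P$. For every $A$-module $M$ and every $i\geq1$,
\begin{multline*}
\bigcup_R\im\big(\Tor_i^A(M,R)\to\Tor_i^A(M,S)\big)\\
=\bigcup_X\ker\big(\Tor_i^A(M,S)\to\Tor_i^A(M,\bR\Gamma(X,O_X))\big).
\end{multline*}
Here $R$ runs over the module-finite torsion-free extensions of $A$ with an $A$-algebra map to $S$, and $X\to\Spec S$ runs over the proper surjective morphisms.
\end{theorem}

Theorem \ref{thm:Ma} amounts to saying that the left side vanishes for all presentations exactly when the right side does. Theorem \ref{thm:introimage} compares the two sides class by class, over the given ring $A$. It leads to the following form of Ma's theorem.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:intromain}
Let $(S,\n)$ be a Noetherian local domain of any characteristic. If $S$ contains $\QQ$, assume that $S$ is either excellent or a homomorphic image of a regular local ring. The following are equivalent:
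\begin{enumerate}
\item The vanishing conditions for maps of Tor hold for $S$.
\item $S$ is a derived splinter.
\end{enumerate}
Suppose that one presentation $S=A/P$ with $A$ regular local is given, and let $\fP$ be a prime of the absolute integral closure $A^+$ over $P$. Then these conditions are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{2}
\item The $A$-linear map $P\to Q$ splits whenever $Q$ is a prime over $P$ in a module-finite torsion-free extension of this particular ring $A$.
\item $P\to\fP$ is a pure map of $A$-modules.
\end{enumerate}
\end{theorem}

Thus any one presentation suffices, including a presentation as a hypersurface. In positive residue characteristic, (1) and (2) are equivalent for every Noetherian local domain, which answers the question of Datta and Tucker. The implication $(2)\Rightarrow(1)$ needs no hypothesis in any characteristic. We do not know whether the hypothesis on $\QQ$-algebras can be removed from the converse; see Remark \ref{rem:hyp}.

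Both theorems give new information for varieties in characteristic $0$. There a single finite extension recovers invariants that are defined by resolution of singularities.

\begin{corollary}[see Corollary \ref{cor:char0}]
Let $A$ be a regular domain essentially of finite type over a field of characteristic $0$. Let $P$ be a prime of height $c\geq1$, let $\pi\colon X\to\Spec S$ be a resolution of $S=A/P$, and put $\omega_S=\Ext^c_A(S,A)$. There is a module-finite domain extension $R$ of $A$, with a prime $Q$ such that $R/Q=S$, for which
\[\pi_*\omega_X=\ker\big(\omega_S\to\Ext_A^c(R,A)\big).\]
The map $P\to Q$ fails to split exactly along the non-rational locus of $S$. If $S$ is Cohen--Macaulay, the image of $\Hom_A(Q,P)\to\Hom_A(P,P)=A$ is $\Ann_A(\omega_S/\pi_*\omega_X)$.
\end{corollary}

The main point is the inclusion $\supseteq$ in Theorem \ref{thm:introimage} when the fraction field of $S$ has characteristic $0$. In that case the cover $X$ cannot be replaced by a finite one. Following Ma's use of Rees algebras \cite[Lemma 3.3]{Ma18}, we first lift a class that dies on $X$ to a cone over $X$. This cone is an $S$-algebra, so $P$ acts on it by zero. We then perturb its $A$-algebra structure without changing it on the vertex section, and cut the cone down to a finite extension of $A$. This works when $A$ is a polynomial ring over $\ZZ$. For other regular rings, including ramified ones, it gives a lift only up to an integer multiple. We remove the multiple using Bhatt's theorem on killing cohomology modulo $p$.

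Section 2 sets up notation and states the results that we quote. Section 3 proves the inclusion $\subseteq$ in Theorem \ref{thm:introimage}, and Section 4 proves the opposite inclusion. Theorem \ref{thm:intromain} and its corollary are proved in Section 5. All rings are commutative and regular rings are Noetherian. Excellence is assumed only where it is stated.

\section{Definitions and Preliminaries}

A \emph{cover} of a Noetherian ring $S$ is a proper surjective morphism $X\to\Spec S$. We put $C_X=\bR\Gamma(X,O_X)$ and fix an exact triangle
\[\Phi_X\xrightarrow{\varphi_X}S\to C_X\xrightarrow{+1}\]
in $D(S)$. A Noetherian domain $S$ is a \emph{derived splinter} \cite{Bha12} if $S\to C_X$ splits in $D(S)$ for all covers. It is a \emph{splinter} if this holds for all finite covers.

\begin{definition}[{\cite{Ma18}}]\label{def:VCT}
Consider diagrams $A\to R\to S$ in which $A$ is a regular domain and $R$ is a module-finite torsion-free extension of $A$. Assume that the three rings all contain a field or all have mixed characteristic. A Noetherian local domain $S$ \emph{satisfies the vanishing conditions for maps of Tor} if, for all such diagrams, $\Tor_i^A(M,R)\to\Tor_i^A(M,S)$ is zero for all $A$-modules $M$ and all $i\geq1$.
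\end{definition}

For $K,F\in D(A)$ we write $\Tor_i^A(K,F)=h^{-i}(K\Lt_AF)$.

\begin{definition}
Let $A\to S$ be a map of Noetherian rings and let $K\in D(A)$. We denote by $\cN_i^A(K,S)$ the set of classes in $\Tor_i^A(K,S)$ that \emph{die on a cover}, that is, map to zero in $\Tor_i^A(K,C_X)$ for some cover $X$ of $S$.
\end{definition}

For $i=0$, kernels of this kind underlie the closure operations of \cite{EMRS}.

\begin{lemma}\label{lem:formal}
With this notation, the following hold.
\begin{enumerate}
\item $\cN_i^A(K,S)$ is an $S$-submodule, functorial in $K$ and in $S$. For a map $A'\to A$ and $K'\in D(A')$, we have $\cN_i^{A'}(K',S)=\cN_i^A(K'\Lt_{A'}A,S)$.
\item If $S$ is a domain, $\cN_i^A(K,S)$ commutes with localization of $S$.
\item If $S$ is a directed union of Noetherian $A$-subalgebras $S_\lambda$, then every class in $\cN_i^A(K,S)$ comes from some $\cN_i^A(K,S_\lambda)$.
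\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because covers are stable under fibre products and base change.

For (2), by Chow's lemma a cover of $W^{-1}S$ is dominated by an integral cover $Y\subseteq\mathbb{P}^n_{W^{-1}S}$. The closure $X$ of $Y$ in $\mathbb{P}^n_S$ is a cover of $S$, and $W^{-1}C_X=C_Y$.

For (3), a cover $X$ of $S$ is the base change of a cover $X_\lambda$ of some $S_\lambda$ \cite[8.8.2, 8.10.5]{EGA}. Fix a finite affine open cover of $X_\lambda$. The resulting \v{C}ech complex of $O_X$ is the direct limit of the \v{C}ech complexes of the base changes $X_\mu$, $\mu\geq\lambda$, and Tor commutes with direct limits.
\end{proof}

For a domain $A$, let $A^+$ be its integral closure in an algebraic closure of its fraction field. We use the following standard facts. The ring $A^+$ commutes with localization, and $A^+/\fP=(A/P)^+$ for any prime $\fP$ over $P$. A map from a domain $A'$ to $A^+$ extends to $A'^+$. If $A$ is normal, the $A$-automorphisms of $A^+$ permute the primes over $P$ transitively.

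An \emph{alteration} of a Noetherian domain $S$ will mean an integral, generically finite cover $X$, together with an $S$-embedding of its function field in the fraction field of $S^+$. Alterations form a directed system, and every cover receives a map from an alteration. We have $\varinjlim_XH^0(X,O_X)=S^+$. The dimension inequality gives $\dim X\leq\dim S$.

We now state the main results that we quote.

\begin{theorem}[Popescu \cite{Pop19}]\label{thm:Popescu}
Every regular local ring is a filtered direct limit of regular local rings essentially of finite type over $\ZZ$.
\end{theorem}

\begin{theorem}\label{thm:CM}
Let $(T,\n)$ be an excellent local domain and let $j<\dim T$.
\begin{enumerate}
\item If $T/\n$ has characteristic $p>0$, then $H^j_\n(T^+)=0$.
\item If $T\supseteq\QQ$ and $X$ is a regular alteration of $T$, then $H^j_\n(C_X)=0$.
\end{enumerate}
\end{theorem}

Part (1) follows from the Cohen--Macaulayness of $T^+$ in characteristic $p$ \cite{HH92}, and of $T^+/pT^+$ in mixed characteristic \cite[Theorem 1.1]{Bha20}. Part (2) is the local dual of Grauert--Riemenschneider vanishing \cite{GR70}, an observation of Roberts \cite{Rob80}. For excellent rings, apply \cite[Theorem A]{Mur21} after completing $T$.

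\begin{theorem}[Bhatt]\label{thm:kill}
Let $X$ be an alteration of a Noetherian domain $S$ and let $p$ be a prime number.
\begin{enumerate}
\item \cite[Theorem 1.5]{Bha12} If $p=0$ in $S$, there is a finite surjective map $Y\to X$ such that $H^j(X,O_X)\to H^j(Y,O_Y)$ is zero for all $j\geq1$.
\item \cite[Theorem 1.11]{Bha20} If $p\neq0$ in $S$, there is a finite surjective map $Y\to X$ such that $\bR\Gamma(X,O_X/p)\to\bR\Gamma(Y,O_Y/p)$ factors through $H^0(Y,O_Y)/p$.
\end{enumerate}
\end{theorem}

We will use this theorem in the following form.

\begin{lemma}\label{lem:divisible}
Let $S$ be a Noetherian domain of finite dimension that is an $A$-algebra, and let $K\in D(A)$. With $X$ running over the alterations of $S$, the kernel of
\[\Tor_i^A(K,S^+)\to\varinjlim_X\Tor_i^A(K,C_X)\]
is a divisible group. The map is bijective if $S$ has characteristic $p>0$, or if $K$ is a $p$-power torsion module for some prime $p$.
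\end{lemma}

\begin{proof}
For $j\geq1$ put $V^j=\varinjlim_XH^j(X,O_X)$. In characteristic $p$, Theorem \ref{thm:kill}(1) gives $V^j=0$. In characteristic $0$, let $p$ be any prime. Theorem \ref{thm:kill}(2) shows that $\varinjlim H^j(X,O_X/p)=0$ for $j\geq1$, and that $S^+$ surjects onto $\varinjlim H^0(X,O_X/p)$. By the long exact sequence, $p$ acts bijectively on $V^j$. So $V^j$ is a $\QQ$-vector space in all cases.

Put $W_i=\varinjlim_X\Tor_i^A(K,\tau^{\geq1}C_X)$. These groups are the abutment of a spectral sequence with terms $\Tor^A_{i+j}(K,V^j)$, $1\leq j\leq\dim S$. Hence they are $\QQ$-vector spaces. In the two special cases they are also $p$-power torsion, hence zero. The lemma follows from the exact sequence
\[W_{i+1}\to\Tor_i^A(K,S^+)\to\varinjlim_X\Tor_i^A(K,C_X)\to W_i.\qedhere\]
\end{proof}

\section{Vanishing of Tor on covers}

This section shows that the higher Tor of a finite extension of a regular ring dies on covers. Over a field this is contained in the proof of \cite[Theorem 5.2]{Ma18}. We combine the two parts of Theorem \ref{thm:CM} and then remove excellence by approximation. Approximation of a whole system of covers is also the method of \cite{Mur21}.

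\begin{theorem}\label{thm:vanishing}
Let $A$ be a regular domain, and let $R$ be a domain that is a module-finite $A$-algebra. Let $c$ be the height of $P=\ker(A\to R)$. Then $\cN_i^A(M,R)=\Tor_i^A(M,R)$ for all $A$-modules $M$ and all $i>c$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:formal}(2) we may assume that $A$ is local.

\smallskip
\noindent\emph{Step 1: $A$ is essentially of finite type over $\ZZ$.}
Put $\cT_i(M)=\varinjlim_X\Tor_i^A(M,C_X)$, where $X$ runs over the alterations of $R$. It suffices to show that $\cT_i=0$ for $i>c$. These functors have long exact sequences and commute with direct limits.

First take $M=\kappa(\q)$, the residue field at a prime $\q$ of $A$. We may assume $\q\supseteq P$. Let $n=\dim A_\q$ and $T=(A/P)_\q$, so that $\dim T=n-c$. Resolve $\kappa(\q)$ by the Koszul complex on a regular system of parameters of $A_\q$. This shows that $\Tor_i^A(\kappa(\q),F)=0$ for $i>c$ whenever $H^j_\q(F_\q)=0$ for all $j<n-c$.

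If $\kappa(\q)$ has characteristic $p$, then $\cT_i(\kappa(\q))=\Tor_i^A(\kappa(\q),R^+)$ by Lemma \ref{lem:divisible}. Since $(R^+)_\q=T^+$, this vanishes for $i>c$ by Theorem \ref{thm:CM}(1).

Suppose that $\kappa(\q)$ has characteristic $0$. For any alteration $X$, the scheme $X_\q=X\otimes_AA_\q$ is resolved by blowing up a coherent ideal \cite{Hir64}, and this ideal extends to $X$. So the alterations with $X_\q$ regular are cofinal. Theorem \ref{thm:CM}(2) gives $\cT_i(\kappa(\q))=0$ for $i>c$.

Now suppose that $\cT_i\neq0$ for some $i>c$. By prime filtrations, there is a prime $\q$ with $\cT_i(A/\q)\neq0$ for some $i>c$. Choose $\q$ maximal with this property. Every finitely generated submodule of $\kappa(\q)/(A/\q)$ is filtered by modules $A/\q'$ with $\q'\supsetneq\q$. Therefore $\cT_{i+1}(\kappa(\q)/(A/\q))=0$, and $\cT_i(A/\q)$ injects into $\cT_i(\kappa(\q))=0$. This is a contradiction.

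\smallskip
\noindent\emph{Step 2: the general case.}
Choose $f_1,\dots,f_c\in P$ such that $P$ is minimal over $(f)$. Choose algebra generators $z_1,\dots,z_m$ of $R$ and monic polynomials $g_j\in A[Z_j]$ with $g_j(z_j)=0$. Then $B=A[Z]/(f,g)$ is finite free over $A/(f)$. We have $R=B/\p$, where $\p$ lies over $P$ and is therefore a minimal prime of $B$.

Write $A=\varinjlim A_\lambda$ as in Theorem \ref{thm:Popescu}. Lifting $f$ and $g$, we get $B=\varinjlim B_\lambda$ with $B_\lambda=A_\lambda[Z]/(f,g)$ finite free over $A_\lambda/(f)$. Let $\p_\lambda\subseteq B_\lambda$ be the preimage of $\p$, and put
\[\fa_\lambda=\{b\in B_\lambda: sb^e=0\text{ for some }s\notin\p_\lambda\text{ and }e\geq1\}.\]
These ideals are compatible with the transition maps. Their limit is $\p$, because $\p B_\p$ is nilpotent. Hence
\[\Tor_i^A(M,R)=\varinjlim\Tor_i^{A_\lambda}(M,B_\lambda/\fa_\lambda).\]

Suppose that a given class comes from the index $\lambda$. Choose a minimal prime $\fr\subseteq\p_\lambda$ of $B_\lambda$. It contains $\fa_\lambda$, so the class comes from $\Tor_i^{A_\lambda}(M,B_\lambda/\fr)$. By going down, $\fr$ contracts to a minimal prime of $(f)A_\lambda$, which has height at most $c$. By Step 1, this last Tor module equals $\cN_i^{A_\lambda}(M,B_\lambda/\fr)$. It maps into $\cN_i^A(M,R)$ by Lemma \ref{lem:formal}(1).
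\end{proof}

\begin{corollary}\label{cor:vanishing}
Let $R$ be a module-finite torsion-free extension of a regular domain $A$, and let $R\to S$ be any map to a Noetherian domain. For $i\geq1$, the image of $\Tor_i^A(M,R)\to\Tor_i^A(M,S)$ lies in $\cN_i^A(M,S)$. In particular, it is zero if $S$ is a derived splinter.
\end{corollary}

\begin{proof}
The map $R\to S$ factors through $R/\p$ for a minimal prime $\p$, and $\p\cap A=0$ because $R$ is torsion-free. Apply Theorem \ref{thm:vanishing} to $R/\p$ with $c=0$, and then Lemma \ref{lem:formal}(1).
\end{proof}

\section{Lifting classes to finite extensions}

Let $S=A/P$ with $A$ a regular domain and $P$ a prime, and let $\fP$ be a prime of $A^+$ over $P$. The subring $A+\fP$ of $A^+$ is the preimage of $S$ under $A^+\to S^+$. It is the directed union of the rings $A+(\fP\cap B)$, where $B\subseteq A^+$ is module-finite over $A$. Each of these is a module-finite domain extension of $A$ that maps onto $S$. Rings of this form are used in \cite[Sections 3 and 4]{Ma18}. Our goal is to lift every class that dies on a cover to $A+\fP$.

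The first step is a derived form of the Sancho de Salas sequence; compare \cite[Lemma 3.3 and Theorem 5.11]{Ma18}.

\begin{lemma}\label{lem:cone}
Let $X$ be an integral projective cover of a Noetherian domain $S$, with generic fibre of dimension $e$. There is a finitely generated graded $S$-algebra $G=S\oplus G_+$ with the following properties. The ring $G$ is a domain, $\hgt G_+=e+1$, and $\varphi_X$ factors through $G\to S$ in $D(G)$. Here complexes of $S$-modules are regarded as complexes of $G$-modules through $G\to G/G_+=S$.
\end{lemma}

\begin{proof}
Choose a very ample line bundle $\cL$ with $H^j(X,\cL^k)=0$ for all $j,k\geq1$. Put $G_+=\bigoplus_{k\geq1}H^0(X,\cL^k)$. Then $G=S\oplus G_+$ is a domain of finite type over $S$. The height of $G_+$ can be computed over the fraction field of $S$, where it is $e+1$.

Consider the exact sequence of sheaves of $G$-modules
\[0\to\bigoplus_{k\geq1}\cL^k\to\bigoplus_{k\geq0}\cL^k\to O_X\to0.\]
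The sequence $0\to G_+\to G\to S\to0$ maps to the corresponding exact sequence of \v{C}ech complexes. By the choice of $\cL$, the map on the left terms is a quasi-isomorphism. So the connecting map $S\to G_+[1]$ factors through $S\to C_X$ in $D(G)$. Its composite with $\varphi_X$ is therefore zero, and $\varphi_X$ lifts to $G$.
\end{proof}

The next example shows how a cone can be turned into a finite extension of $A$.

\begin{example}
Let $A=\mathbb{C}[x,y,z]$ and $P=(x^3+y^3+z^3)$, and let $Y$ be the plane cubic defined by $P$. Let $R$ be the Segre product of $S=A/P$ and $\mathbb{C}[u,v]$. It is a cone over the blowup of the vertex of $\Spec S$, and it maps onto $S$ by $u\mapsto1$, $v\mapsto0$. Let $Q$ be the kernel. The obvious lift $(x,y,z)\mapsto(xu,yu,zu)$ of $A\to S$ kills $P$. Perturb it to
\[(x,y,z)\mapsto\big(xu,\ y(u+v),\ z(u-v)\big).\]
These three forms have no common zero on $Y\times\mathbb{P}^1$, so $R$ becomes a module-finite extension of $A$. For $\m=(x,y,z)$, the degree $0$ part of $H^2_\m(R)\to H^2_\m(S)$ is the isomorphism $H^1(Y\times\mathbb{P}^1,O)\to H^1(Y,O)$. Thus $\Tor_1^A(M,R)\to\Tor_1^A(M,S)$ is nonzero for $M=H^3_\m(A)$. By Lemma \ref{lem:split} below, $P\to Q$ does not split, although $S$ is a splinter.
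\end{example}

\begin{proposition}\label{prop:polynomial}
Let $A=\ZZ[y_1,\dots,y_n]$, let $P$ be a prime with $P\cap\ZZ=0$, and let $\fP$ be a prime of $A^+$ over $P$. For every cover $X$ of $S=A/P$, the map $\varphi_X$ factors through $A+\fP\to S$ in $D(A)$.
\end{proposition}

\begin{proof}
If $X'\to X$ is a map of covers, then $\varphi_X$ factors through $\varphi_{X'}$. So we may assume that $X$ is integral and projective. Replacing $X$ by $\mathbb{P}^n_X$, we may also assume that the ring $G$ of Lemma \ref{lem:cone} satisfies $\hgt G_+\geq n+1$.

The obstruction to the factorization lies in $\Hom_{D(A)}(\Phi_X,\fP[1])$. Since $\Phi_X$ is perfect over $A$, this module commutes with localization. It therefore suffices to find the factorization after localizing at a maximal ideal $\m\supseteq P$.

The field $A/\m$ is finite, say of characteristic $p$, and $\dim A_\m=n+1$. Choose monic polynomials $h_i$ over $\ZZ$ with $h_i(y_i)\in\m$. Let $G'$ be the localization of $G$ at $(\m/P)\oplus G_+$, and put $J=G_+G'$. Then $G'$ is a catenary local domain of characteristic $0$, and $G'/J=S_\m$. Write $\bar y_i$ for the image of $y_i$ in $S\subseteq G'$.

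\smallskip
\noindent\emph{Step 1: perturbing the $A$-algebra structure.}
We choose $\delta_1,\dots,\delta_n\in J$ in turn, so that $u_i=h_i(\bar y_i+\delta_i)$ lies in no minimal prime of $(p,u_1,\dots,u_{i-1})$. These primes have height at most $n$, so none of them contains $J$. Pick $\delta\in J$ outside all of them. Modulo each of these primes, $\delta$ is a nonzero nonunit of a domain, so its powers are distinct. A monic polynomial has finitely many roots in a domain. Hence $\delta_i=\delta^k$ works for $k\gg0$.

Each $u_i$ is congruent to $h_i(\bar y_i)$ modulo $J$, and so is a nonunit. Thus $(p,u_1,\dots,u_n)$ is a proper ideal of height $n+1$. The map $y_i\mapsto\bar y_i+\delta_i$ agrees modulo $J$ with the natural map $A\to S_\m$. It therefore defines a local homomorphism
\[\psi\colon A_\m\to G'.\]
From now on $G'$ is an $A_\m$-algebra through $\psi$. On complexes of $S_\m$-modules this induces the usual $A_\m$-structure.

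\smallskip
\noindent\emph{Step 2: cutting down to a finite extension.}
The ring $G'/((p,u)+J)=S_\m/(p,h_1(\bar y_1),\dots,h_n(\bar y_n))$ is Artinian. So there are $w_1,\dots,w_r\in J$ such that $p,u_1,\dots,u_n,w_1,\dots,w_r$ is a system of parameters of $G'$. Choose a minimal prime $\q$ of $(w)$ inside $J$, and put $D=G'/\q$. Since $G'$ is a catenary local domain, $\dim D\geq\dim G'-r=n+1$.

The elements $p,u_1,\dots,u_n$ lie in $\psi(\m)$, so $D/\m D$ is Artinian. Moreover, $D$ is essentially of finite type over $A_\m$ and has the same residue field. By Zariski's main theorem, $D=R_\fr$ for a module-finite $A_\m$-subalgebra $R\subseteq D$ and a maximal ideal $\fr$ of $R$. Since $\dim R\geq n+1$, the map $A_\m\to R$ is injective. Let $Q$ be the kernel of $R\to D\to S_\m$. Then $R=A_\m+Q$, and $R/Q=S_\m$ is local with maximal ideal $\fr/Q$.

\smallskip
\noindent\emph{Step 3: factoring through $R$.}
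Choose generators of $Q$ and lift them from $D$ to elements of $J$. Let $\check C(-)$ be the extended \v{C}ech complex on these elements, which computes local cohomology. We have maps of complexes of $A_\m$-modules
\[\check C(G')\longrightarrow\check C(D)\longleftarrow\check C(R)\longrightarrow R,\]
all compatible with the maps to $\check C(S_\m)=S_\m$. The cohomology of $\check C(R)$ is $Q$-power torsion, and the elements of $R\setminus\fr$ are units modulo every power of $Q$. So the middle arrow is a quasi-isomorphism.

Localizing Lemma \ref{lem:cone} gives a factorization $(\Phi_X)_\m\to G'\to S_\m$ in $D(G')$. Apply $\check C$ to it. Since $J$ acts as zero on $(\Phi_X)_\m$, we obtain $(\Phi_X)_\m\to\check C(G')\to S_\m$. Restrict scalars along $\psi$ and use the displayed maps. This shows that $(\varphi_X)_\m$ factors through $R\to S_\m$ in $D(A_\m)$.

Finally, the primes of $(A^+)_\m$ over $P$ are conjugate. So we can embed $R$ in $(A^+)_\m$ over $A_\m$ with $Q\subseteq\fP_\m$. Then $R\to S_\m$ factors through $(A+\fP)_\m$.
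\end{proof}

\begin{theorem}[Lifting Theorem]\label{thm:lifting}
Let $A$ be a regular domain, let $P$ be a prime of $A$, put $S=A/P$, and let $\fP$ be a prime of $A^+$ over $P$. Let $K$ be an $A$-module or a perfect complex, and let $i\in\ZZ$. Then every $\eta\in\cN_i^A(K,S)$ lifts to $\Tor_i^A(K,A+\fP)$.
\end{theorem}

\begin{proof}
We must show that the connecting map sends $\eta$ to zero in $\Tor_{i-1}^A(K,\fP)$. Compare with the sequence $0\to\fP\to A^+\to S^+\to0$. We see that it is equivalent to lift the image $\eta^+\in\Tor_i^A(K,S^+)$ of $\eta$ to $\Tor_i^A(K,A^+)$.

\smallskip
\noindent\emph{Step 1: reductions.}
The vanishing can be checked locally, so assume that $A$ is local. A module is the direct limit of its finitely generated submodules, and these are perfect. So we may assume that $K$ is a bounded complex of finite free modules.

Write $A=\varinjlim A_\lambda$ as in Theorem \ref{thm:Popescu}, and let $S_\lambda=A_\lambda/P_\lambda$ be the image of $A_\lambda$ in $S$. For large $\lambda$, the complex $K$ descends to a complex $K_\lambda$ of finite free $A_\lambda$-modules. By Lemma \ref{lem:formal}, we may assume that $\eta$ comes from $\cN_i^{A_\lambda}(K_\lambda,S_\lambda)$. Extend $A_\lambda\to A$ to $A_\lambda^+\to A^+$. The preimage $\fP_\lambda$ of $\fP$ lies over $P_\lambda$, and $A_\lambda+\fP_\lambda$ maps to $A+\fP$ compatibly with $S_\lambda\to S$. Thus we may assume that $A$ is local and essentially of finite type over $\ZZ$.

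The class $\eta^+$ lies in
\[U=\ker\Big(\Tor_i^A(K,S^+)\to\varinjlim_X\Tor_i^A(K,C_X)\Big).\]
By Lemma \ref{lem:divisible}, the group $U$ is divisible, and it is zero if $S$ has positive characteristic. So we may assume that $\ZZ\subseteq S$.

\smallskip
\noindent\emph{Step 2: comparison with a polynomial ring.}
Choose a map $A'=\ZZ[y_1,\dots,y_n]\to A$ such that a localization $A''$ of $A'$ surjects onto $A$. Let $\mu\colon K\Lt_{A'}A\to K$ be the multiplication map. We claim that there are an integer $e\geq1$ and a map $\sigma\colon K\to K\Lt_{A'}A$ in $D(A)$ with $\mu\sigma=e$.

Since $K$ is perfect, it suffices to find a section of $\mu\otimes\QQ$. Let $\widetilde A$ be the completion of $A''_\QQ$ along the kernel of $A''_\QQ\to A_\QQ$. It is flat over $A'$, and $\widetilde A\otimes_{A'}A_\QQ=A_\QQ$. Hence $K_\QQ\Lt_{A'}A_\QQ=K_\QQ\Lt_{\widetilde A}A_\QQ$. The ring $A_\QQ$ is regular and essentially of finite type over $\QQ$, so it is formally smooth over $\QQ$. Therefore $\widetilde A\to A_\QQ$ has a section that is a ring map. The maps $A_\QQ\to\widetilde A\to A_\QQ$ induce
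\[K_\QQ\Lt_{A_\QQ}A_\QQ\to K_\QQ\Lt_{\widetilde A}A_\QQ\to K_\QQ\Lt_{A_\QQ}A_\QQ,\]
and the composite is the identity. This proves the claim.

\smallskip
\noindent\emph{Step 3: dividing by $e$ and lifting.}
Write $\eta^+=e\xi$ with $\xi\in U$. Then $\sigma(\xi)\in\Tor_i^{A'}(K,S^+)$ and $\mu\sigma(\xi)=\eta^+$. So it suffices to lift $\sigma(\xi)$ to $\Tor_i^{A'}(K,A^+)$.

Since $\xi\in U$, there is an alteration $X$ such that $\xi$ comes from a class in $\Tor_i^A(K,T)$ that dies on $X$, where $T=H^0(X,O_X)\subseteq S^+$. As $X$ is a cover of $T$, the class $\sigma(\xi)$ comes from $\cN_i^{A'}(K,T)$. By Lemma \ref{lem:formal}(3), it comes from a class $\zeta\in\cN_i^{A'}(K,T')$, where $T'\subseteq T$ is a finitely generated $A'$-subalgebra.

Write $T'=A'[z]/P'$ for a finite set of variables $z$. Then $P'\cap\ZZ=0$. Lift the images of the variables from $S^+$ to $A^+$. Extend the resulting $A'$-algebra map $A'[z]\to A^+$ to $A'[z]^+$. The preimage $\fP'$ of $\fP$ lies over $P'$, and $A'[z]+\fP'$ maps to $A^+$ compatibly with $T'\subseteq S^+$.

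The class $\zeta$ comes from $\Tor_i^{A'}(K,\Phi_Y)$ for some cover $Y$ of $T'$. By Proposition \ref{prop:polynomial}, it lifts to $\Tor_i^{A'}(K,A'[z]+\fP')$. The image of this lift in $\Tor_i^{A'}(K,A^+)$ is a lift of $\sigma(\xi)$.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $A$ be a regular domain, let $S=A/P$ be a domain, and let $X$ be a cover of $S$. There is a module-finite domain extension $R$ of $A$, with an $A$-algebra map $R\to S$, through which $\varphi_X$ factors in $D(A)$.
\end{corollary}

\begin{proof}
Put $K=\bR\Hom_A(\Phi_X,A)$. Then $\Tor_0^A(K,-)=\Hom_{D(A)}(\Phi_X,-)$ and $\varphi_X\in\cN_0^A(K,S)$. By Theorem \ref{thm:lifting}, the map $\varphi_X$ lifts to $A+\fP$, and hence to one of the rings $A+(\fP\cap B)$.
\end{proof}

\section{Main results}

We can now identify the images of the maps of Tor.

\begin{theorem}\label{thm:image}
Let $A$ be a regular domain, let $S=A/P$ be a domain, let $M$ be an $A$-module, and let $i\geq1$. Then
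\[\bigcup_R\im\big(\Tor_i^A(M,R)\to\Tor_i^A(M,S)\big)=\cN_i^A(M,S),\]
where $R$ runs over the module-finite torsion-free extensions of $A$ with an $A$-algebra map to $S$.
\end{theorem}

\begin{proof}
The inclusion $\subseteq$ is Corollary \ref{cor:vanishing}. A class that dies on $X$ comes from $\Tor_i^A(M,\Phi_X)$, so the inclusion $\supseteq$ follows from Corollary \ref{cor:factor}.
\end{proof}

The closest earlier statement is \cite[Lemma 5.9]{Ma18}, which concerns top local cohomology in characteristic $p$ and does not fix $A$.

We need two more lemmas, both essentially known. The first is the argument of \cite[Theorem 4.3]{Ma18}. It uses the direct summand theorem \cite{And18}, which says that a regular ring splits from each of its module-finite extensions. Recall that, over a Noetherian ring, a pure inclusion with finitely generated cokernel splits.

\begin{lemma}\label{lem:split}
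Let $B$ be a module-finite torsion-free extension of a regular domain $A$, and let $Q$ be a prime of $B$ over $P$. Put $R=A+Q$ and $S=A/P=R/Q$. Then $P\to Q$ splits if and only if $\Tor_i^A(M,R)\to\Tor_i^A(M,S)$ is zero for all $M$ and all $i\geq1$.
\end{lemma}

\begin{proof}
Passing to syzygies of $M$, we need only consider $i=1$. The map on $\Tor_1$ is zero if and only if the connecting map
\[\Tor_1^A(M,S)\hookrightarrow M\otimes P\to M\otimes Q\]
is injective. Since $A\to R$ splits, the kernel of $M\otimes P\to M\otimes Q$ maps to zero in $M\otimes A$. It therefore lies in $\Tor_1^A(M,S)$. So the connecting map is injective for all $M$ exactly when $P\to Q$ is pure.
\end{proof}

Part (1) of the next lemma is due to Bhatt \cite{Bha12,Bha20}. Part (2) is a variant of the criterion of Kov\'acs and Bhatt \cite{Kov00,Bha12}; see also \cite{Mur21,Lyu22}. We include proofs to make the hypotheses explicit.

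\begin{lemma}\label{lem:criterion}
A Noetherian local domain $(S,\n)$ is a derived splinter in each of the following cases.
\begin{enumerate}
\item $S$ is a splinter and $S/\n$ has characteristic $p>0$.
\item $S$ contains $\QQ$ and is excellent or a homomorphic image of a regular local ring, and $H^j_\n(S)\to H^j_\n(C_X)$ is injective for all $j$ and all covers $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $S/\n$. The Matlis dual of $E\to\Tor_0^S(E,C_X)$ is the evaluation map $\Hom_{D(S)}(C_X,S)\otimes_S\widehat S\to\widehat S$. So $S\to C_X$ splits if and only if $E\to\Tor_0^S(E,C_X)$ is injective. It is enough to treat alterations.

(1) Since $S$ is a splinter, $E\to E\otimes S^+$ is injective. By Lemma \ref{lem:divisible}, we have $E\otimes S^+=\varinjlim_X\Tor_0^S(E,C_X)$.

(2) Let $d=\dim S$. We first check that for $j<d$, every class in $H^j_\n(S)$ dies on a cover. If $S$ is excellent, apply Theorem \ref{thm:CM}(2) to a resolution \cite{Hir64}. If $S=A/P$ with $(A,\m)$ regular of dimension $n$, then $H^j_\n(-)=\Tor^A_{n-j}(H^n_\m(A),-)$ on $D(S)$. Since $n-j>\hgt P$, Theorem \ref{thm:vanishing} applies. The injectivity hypothesis now shows that $S$ is Cohen--Macaulay.

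Let $X$ be an alteration. By flattening \cite{RG71}, there is a blowup $X'\to\Spec S$ such that the strict transform $X''$ of $X$ is finite and flat over $X'$. The normalized trace splits $O_{X'}\to O_{X''}$. So we may assume that $X$ is birational to $\Spec S$.

The fibre of $X$ over a prime $\p\neq0$ has dimension at most $\hgt\p-1$. Hence the $j$-th cohomology module of the cone of $S\to C_X$ has support of dimension at most $d-1-j$. So $\bR\Gamma_\n$ of this cone lies in degrees $\leq d-1$. It follows that $H^j_\n(C_X)=0$ for $j>d$ and that $H^d_\n(S)\to H^d_\n(C_X)$ is surjective, hence bijective. Therefore
\[\bR\Gamma_\n C_X\to H^d_\n(C_X)[-d]\cong H^d_\n(S)[-d]\cong\bR\Gamma_\n S\]
is a retraction of $\bR\Gamma_\n S\to\bR\Gamma_\n C_X$. Since $E\Lt_SF=E\Lt_S\bR\Gamma_\n F$ for all $F\in D(S)$, the map $E\to\Tor_0^S(E,C_X)$ is injective.
\end{proof}

\begin{theorem}\label{thm:main}
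Let $(S,\n)$ be a Noetherian local domain. If $S$ contains $\QQ$, assume that $S$ is either excellent or a homomorphic image of a regular local ring. The following are equivalent:
\begin{enumerate}
\item The vanishing conditions for maps of Tor hold for $S$.
\item $S$ is a derived splinter.
\end{enumerate}
Suppose that $S=A/P$ is a fixed presentation with $(A,\m)$ regular local, and let $\fP$ be a prime of $A^+$ over $P$. Then these conditions are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{2}
\item The $A$-linear map $P\to Q$ splits whenever $Q$ is a prime over $P$ in a module-finite torsion-free extension $B$ of $A$.
\item $P\to\fP$ is a pure map of $A$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:vanishing} gives $(2)\Rightarrow(1)$. Together with Lemma \ref{lem:split}, it also gives $(2)\Rightarrow(3)$.

\smallskip
$(1)\Rightarrow(2)$: Let $\Lambda$ be the prime field of $S$ if $S$ contains a field. Otherwise let $\Lambda=\ZZ_{(p)}$, where $p$ is the residue characteristic. We claim that
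\begin{equation}\label{eq:N0}
\cN_i^{A_0}(M,S)=0\quad\text{for all }i\geq1,
\end{equation}
whenever $A_0\to S$ is a map from a polynomial ring in finitely many variables over $\Lambda$ and $M$ is an $A_0$-module.

By Lemma \ref{lem:formal}(3), a class $\eta\in\cN_i^{A_0}(M,S)$ comes from $\cN_i^{A_0}(M,S_0)$ for a finitely generated subalgebra $S_0=A_0[z]/P_0$ of $S$. Let $A_1$ be the localization of $A_0[z]$ at the preimage of $\n$, and put $S_1=A_1/P_0A_1\subseteq S$. Since $A_1$ is flat over $A_0$, the class $\eta$ comes from $\cN_i^{A_1}(M\otimes A_1,S_1)$. By Theorem \ref{thm:image}, it comes from $\Tor_i^{A_1}(M\otimes A_1,R)$ for a module-finite torsion-free extension $R$ of $A_1$ that maps to $S_1$. Applying (1) to $A_1\to R\to S$ gives $\eta=0$. This proves \eqref{eq:N0}.

Suppose that $S\supseteq\QQ$. Map the variables of $A_0=\QQ[y_1,\dots,y_n]$ to generators of $\n$, with $n>\dim S$, and take $M=H^n_{(y)}(A_0)$. Then \eqref{eq:N0} says that $H^j_\n(S)\to H^j_\n(C_X)$ is injective for all covers $X$ and all $j<n$, hence for all $j$. Lemma \ref{lem:criterion}(2) applies.

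Suppose that $S/\n$ has characteristic $p$. Let $T$ be a module-finite extension of $S$ and let $L$ be a finitely generated $S$-module. Replace the entries of a presentation matrix of $L$ by variables $y$. This gives a map $\Lambda[y]\to S$ and a $\Lambda[y]$-module $M$ with $M\otimes S=L$. Put $A_0=\Lambda[y,t]$, with $t$ acting as zero on both $M$ and $S$. Naturally in the $S$-algebra $T$, we have
\[\Tor_1^{A_0}(M,T)=\Tor_1^{\Lambda[y]}(M,T)\oplus(L\otimes_ST).\]
By \eqref{eq:N0}, the map $L\to L\otimes_ST$ is injective. So $S\to T$ is pure, hence split. Thus $S$ is a splinter and Lemma \ref{lem:criterion}(1) applies.

\smallskip
$(3)\Rightarrow(2)$: If $P=0$, then $S$ is regular, and regular rings are derived splinters \cite{Bha18}. Assume that $P\neq0$. Any ring $R$ as in Theorem \ref{thm:image} equals $A+Q$, where $Q=\ker(R\to S)$. So Lemma \ref{lem:split} and Theorem \ref{thm:image} give
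\begin{equation}\label{eq:NA}
\cN_i^A(M,S)=0\quad\text{for all $A$-modules $M$ and all }i\geq1.
\end{equation}
If $S\supseteq\QQ$, take $M=H^n_\m(A)$ with $n=\dim A>\dim S$, and apply Lemma \ref{lem:criterion}(2) as above. Otherwise, by Lemma \ref{lem:criterion}(1), it suffices to split every module-finite domain extension $S\to T$.

Suppose that $\hgt P=1$, so that $P$ is principal. For an $S$-module $L$ we have $\Tor_1^A(L,S)\cong L$. The map $\Tor_1^A(L,S)\to\Tor_1^A(L,T)$ is injective by \eqref{eq:NA}, and it factors through $\Tor_1^A(L,S)\otimes_ST\cong L\otimes_ST$. So $S\to T$ is pure, hence split.

Suppose that $\hgt P\geq2$. Here we follow \cite[Lemma 4.4 and Corollary 4.5]{Ma18}. Adjoining roots of monic polynomials, we write $T=B/Q$ with $B$ a finite free $A$-algebra. Since $\Ext^1_A(T,A)=0$, a retraction $Q\to P$ extends to an $A$-linear map $\theta\colon B\to A$. It is the identity on $P\neq0$, so $\theta(1)=1$. Hence $\theta$ induces a retraction $T\to S$.

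\smallskip
$(3)\Leftrightarrow(4)$: The module $\fP$ is the directed union of the primes $\fP\cap B$, with $B\subseteq A^+$ module-finite over $A$. So (3) implies (4). Conversely, given $B$ and $Q$, choose a minimal prime $\p\subseteq Q$ of $B$. Embed $B/\p$ in $A^+$ so that $Q$ maps into $\fP$. Then $P\to\fP$ factors through $Q$. By (4), the map $P\to Q$ is pure, hence split.
\end{proof}

\begin{remark}\label{rem:hyp}
The proof of $(1)\Rightarrow(2)$ uses only regular local rings that are localizations of polynomial rings over $\Lambda$. By Corollary \ref{cor:vanishing}, condition (2) gives the vanishing for all diagrams $A\to R\to S$, with no restriction on the characteristics. So Theorem \ref{thm:main} holds whether or not Definition \ref{def:VCT} is restricted to excellent rings $A$, as it is in \cite{Ma18}.

The extra hypothesis for $S\supseteq\QQ$ is used only to show that $S$ is Cohen--Macaulay in Lemma \ref{lem:criterion}(2). Hence (1) and (2) are also equivalent for every Cohen--Macaulay local domain. We have not settled $(1)\Rightarrow(2)$ for the remaining Noetherian local $\QQ$-algebras.
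\end{remark}

We finish with varieties in characteristic $0$. In this setting derived splinters are exactly the schemes with rational singularities \cite{Kov00}, \cite[Theorem 2.12]{Bha12}. In particular, $O_X\to\bR g_*O_Y$ splits when $X$ is regular and $g\colon Y\to X$ is proper and surjective.

\begin{corollary}\label{cor:char0}
Let $A$ be a regular domain essentially of finite type over a field of characteristic $0$. Let $P$ be a prime of height $c\geq1$, let $\pi\colon X\to\Spec S$ be a resolution of $S=A/P$, and put $\omega_S=\Ext_A^c(S,A)$. There is a module-finite domain extension $R$ of $A$, with a prime $Q$ such that $R/Q=S$, that has the following properties.
\begin{enumerate}
\item For all $A$-modules $M$ and all $i\geq1$, the sequence
\[\Tor_i^A(M,R)\to\Tor_i^A(M,S)\to\Tor_i^A(M,C_X)\]
is exact.
\item $\pi_*\omega_X=\ker\big(\omega_S\to\Ext_A^c(R,A)\big)$.
\item For a prime $\q\supseteq P$ of $A$, the ring $S_\q$ has rational singularities if and only if $P_\q\to Q_\q$ splits.
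\item If $S$ is Cohen--Macaulay, the image of $\Hom_A(Q,P)\to\Hom_A(P,P)=A$ is $\Ann_A(\omega_S/\pi_*\omega_X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho\colon R\to S$ be given by Corollary \ref{cor:factor}, and put $Q=\ker\rho$.

(1) For any cover $Y$ of $S$, the map $C_X\to C_{X\times_SY}$ splits. So a class that dies on $Y$ dies on $X$. Thus $\cN_i^A(M,S)$ is the kernel of the second map. It contains the image of the first map by Corollary \ref{cor:vanishing}. It is contained in that image because $\varphi_X$ factors through $\rho$.

(2) Let $I$ be an injective cogenerator for $A$-modules. For a perfect complex $F$ we have $\Tor_c^A(I,F)=\Hom_A(\Ext_A^c(F,A),I)$. So (1) shows that
\[\Ext_A^c(C_X,A)\to\omega_S\to\Ext_A^c(R,A)\]
is exact. By Grothendieck duality, the first map is the inclusion of $\pi_*\omega_X$.

(3) By Lemma \ref{lem:split} and the proof of (1), the map $P_\q\to Q_\q$ splits exactly when \eqref{eq:NA} holds for $A_\q\to S_\q$. By Theorem \ref{thm:image} and Lemma \ref{lem:split}, this is equivalent to condition (3) of Theorem \ref{thm:main}. So it holds exactly when $S_\q$ is a derived splinter.

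(4) Let $a\in A$. We show that the following statements are equivalent:
\begin{enumerate}
\item[(a)] Multiplication by $a$ on $P$ extends to a map $Q\to P$.
\item[(b)] The map $a\rho$ lifts to an $A$-linear map $R\to A$.
\item[(c)] $a\varphi_X=0$ in $D(A)$.
\item[(d)] The element $a$ annihilates $\omega_S/\pi_*\omega_X$.
\end{enumerate}

Since $R=A+Q$ and $A\cap Q=P$, an extension as in (a) glues with multiplication by $a$ on $A$. This gives (b). Conversely, let $\theta$ lift $a\rho$, and let $\tau\colon R\to A$ be a retraction. Then $\theta(1)-a\in P$, and $\theta-(\theta(1)-a)\tau$ restricts to a map as in (a).

Since $S$ is Cohen--Macaulay, duality and Grauert--Riemenschneider vanishing identify $\bR\Hom_A(\varphi_X,A)$ with the projection
\[\omega_S[-c]\to(\omega_S/\pi_*\omega_X)[-c].\]
This proves that (c) and (d) are equivalent. As $c\geq1$, it also gives $\Hom_{D(A)}(\Phi_X,A)=0$. Since $\varphi_X$ factors through $\rho$, we conclude that (b) implies (c).

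Finally, assume (c). By (1), the map $a\rho$ induces zero on $\Tor_1^A(M,-)$ for every $M$. So the pullback of $0\to P\to A\to S\to0$ along $a\rho$ is pure exact, hence split. This is (b).
\end{proof}

\begin{remark}
If $S$ is normal and Gorenstein, the ideal in Corollary \ref{cor:char0}(4) is the preimage in $A$ of the multiplier ideal of $S$. If $P=(f)$, it is the adjoint ideal of the divisor $f=0$. For Cohen--Macaulay $S$, it is the preimage of the Koszul--Hironaka test ideal of \cite[Theorem D]{EMRS}. Each of these ideals is therefore the obstruction to splitting a single map $P\to Q$ that comes from a finite extension of $A$.
\end{remark}

\end{document}
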